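\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\Qbb}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Hscr}{\mathscr{H}}
\newcommand{\Lscr}{\mathscr{L}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Ubf}{\mathbf{U}}
\newcommand{\Pibf}{\boldsymbol{\Pi}}
\newcommand{\GThat}{\widehat{\mathrm{GT}}}
\newcommand{\smin}{\smallsetminus}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PAut}{PAut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PIsom}{PIsom}
\DeclareMathOperator{\Hom}{Hom}
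\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{maintheorem*}{Main Theorem}
\numberwithin{equation}{section}

\title{GT-variants for one-parameter families of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pop and Topaz recovered the absolute Galois group of $\Qbb$ from the two-step nilpotent fundamental groups of the complements of all line arrangements, together with certain projections. We show that the projections can be dropped, and that the lines parametrized by a curve in the dual plane suffice exactly when this curve has degree at least three. Moreover, the whole category can be replaced by a single two-step nilpotent group exactly when the curve has degree at least four and is not a union of concurrent lines. The results hold both $\ell$-adically and modulo $\ell$.
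\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Grothendieck proposed to describe $\Gal(\Qbar|\Qbb)$ as the group of symmetries of the geometric fundamental groups of a category $\Vcal$ of $\Qbb$-varieties. The moduli spaces $\Mcal_{0,4}$ and $\Mcal_{0,5}$ lead to Drinfeld's group $\GThat$, see \cite{Dr,HS}. This group contains $\Gal(\Qbar|\Qbb)$, and equality is conjectured. For large categories the corresponding equality is a theorem. It is therefore natural to ask how few objects and morphisms are needed. In this paper we answer this question for the complements of lines which vary along an algebraic curve.

\subsection{Earlier work}
The conjecture of Ihara/Oda--Matsumoto concerns the category of all $\Qbb$-varieties. It was proved by Pop, who also obtained versions for much smaller categories of birational nature, using only the pro-$\ell$ abelian-by-central quotients $\Pi^c\to\Pi^a$ of the fundamental groups \cite{Pop}. Topaz proved a version modulo $\ell$ \cite{To}. The relevant group of symmetries is $\PAut^c(\Pi^a_\Vcal)$, which consists of the automorphisms of the functor $\Pi^a$ on $\Vcal$ that lift to $\Pi^c$, taken modulo scalars. These works belong to Bogomolov's program of recovering a function field $K$ from $\Pi^c_K$. Complete solutions of that program, $\ell$-adically and modulo $\ell$, are given in the recent preprints \cite{OA1,OA2}.

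The closest predecessor of this paper is the work of Pop and Topaz \cite{PT}. Their category $\Lscr_0$ contains the complements of \emph{all} line arrangements in the $(x,y)$-plane which are defined over $\Qbb$, the inclusions among them, and the projections to $\Mcal_{0,4}$ given by $x$, $y$ and $x-y$. They prove that
\[ \Gal(\Qbar|\Qbb)\cong\PAut^c(\Pi^a_{\Lscr_0}). \]
They also prove an analogue for hyperplanes over any perfect field $k_0$, using further projections attached to generators of $k_0$. Birational results do not apply directly in this setting, since the groups involved are proper quotients of $\Pi^c_K$, and their automorphisms are not known in advance to lift.

\subsection{Webs of lines}
Let $C$ be a reduced curve of degree $d$ in the dual projective plane, defined over $\Qbb$ and possibly reducible. Let $\Sigma$ be the set of lines of $\Pbb^2_{\Qbar}$ which correspond to smooth points of $C$. Thus exactly $d$ members of $\Sigma$ pass through a general point. For a nonempty finite set $A\subset\Sigma$, let $\Ucal_A\subset\Pbb^2$ be the complement of its union. Let $\Lscr_\Sigma$ be the category of the $\Ucal_A$ with $A$ Galois-stable, whose only morphisms are the inclusions. Put
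\[ \Pibf^\star_\Sigma:=\varprojlim_A\Pi^\star_{\Ucal_A},\qquad \star\in\{a,c\}, \]
and let $\Lin(C)$ be the stabilizer of $C$ in $\PGL_3(\Qbar)$.

\begin{maintheorem*}
The following hold, with coefficients in any nonzero quotient of $\Zbb_\ell$.
\begin{enumerate}
\item The canonical map $\Gal(\Qbar|\Qbb)\to\PAut^c(\Pi^a_{\Lscr_\Sigma})$ is an isomorphism if and only if $d\ge3$.
\item The canonical map $\Lin(C)\rtimes\Gal(\Qbar|\Qbb)\to\PAut^c(\Pibf^a_\Sigma)$ is an isomorphism if and only if $d\ge4$ and $C_{\Qbar}$ is not a union of concurrent lines.
\end{enumerate}
\end{maintheorem*}

For example, (1) applies to the three pencils $x=c$, $y=c$, $x-y=c$. In (2) no category is left, and neither inertia groups nor Galois orbits are part of the data. If $C$ is a smooth quartic without nontrivial automorphisms, then
\[ \Gal(\Qbar|\Qbb)\cong\PAut^c(\Pibf^a_\Sigma), \]
so the absolute Galois group is read off from one two-step nilpotent pro-$\ell$ group. We also prove the analogue of (2) for the family of all hyperplanes, in every dimension $\ge 2$ and every characteristic $\ne\ell$. This implies the general theorem of \cite{PT}, with all projections removed.

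\subsection{Strategy of proof}
We regard $\Sigma$ as a set of points in the dual plane.
\begin{enumerate}
\item A symmetry acts on the finitely supported functions on $\Sigma$ with sum zero, and it respects the relations among their cup products.
\item The \emph{local theory} shows that this action is a scalar multiple of a permutation of $\Sigma$ which preserves collinearity.
\item The \emph{global theory} shows that this permutation is Galois in case (1), and semilinear in case (2).
\item In the excluded cases, we construct other permutations and lift them to the fundamental groups.
\end{enumerate}

\subsection{Comparison with the proof of Pop and Topaz}
The division into a local and a global theory is taken from \cite{PT}, but both halves need different arguments. The local theory of \cite{PT} starts from the given projections. When $C$ contains a line, we recover a projection from the cup product and adapt their argument. When it does not, no such projection exists. Moreover, vanishing cup products also arise from nets and similar configurations, see \cite{Fa,FY}, and these must be told apart from collinear triples. We do so by a counting argument based on the Elekes--Szab\'o theorem, in the form due to Raz, Sharir and de Zeeuw \cite{RSZ}.

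The global theory of \cite{PT} rests on the fundamental theorem of projective geometry, which does not apply to a curve. We prove a substitute, Theorem~\ref{thm:collineation}. Its proof follows Zilber's strategy \cite{Zi} of interpreting a field and then removing a finite cover, see also \cite{CH}. The field is supplied by Castle's theorem \cite{Ca}. Part (1) of the Main Theorem uses neither \cite{RSZ} nor model theory.

Like the results of \cite{PT}, ours concern the action on $\Pi^a$. We do not determine the automorphisms of the full profinite fundamental groups, and we do not settle the conjecture on $\GThat$.

\section{Preparation and results}

Fix a prime $\ell$ and a nonzero quotient ring $\Lambda$ of $\Zbb_\ell$. The letters $k,k'$ denote algebraically closed fields of characteristic $\ne\ell$, and we trivialize their Tate twists. ``Almost all'' means all but finitely many.

\subsection{Families of hyperplanes}
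A \emph{family} is a set $\Sigma$ of hyperplanes of $\Pbb^n_k$, where $n\ge2$. We view it as a subset of the dual projective space, to which the words point, line and collinear refer from now on. A \emph{block} is an intersection of $\Sigma$ with a line which has at least two elements. It is \emph{long} if it has at least three. The block through $x\ne y$ is written $\overline{xy}$. A \emph{collineation} is a bijection between two families under which their blocks correspond.

A family is \emph{rich} if each of its points lies in infinitely many blocks, almost all of which are long. The \emph{complete} family, consisting of all hyperplanes, is rich.

Suppose that $n=2$ and that $k$ has characteristic zero. A \emph{web of degree $d$} is a cofinite subset of the smooth locus of a reduced curve $C$ of degree $d$. It is \emph{conical} if $C$ is a union of concurrent lines. The infinite blocks of a web come from the lines contained in $C$, and they are pairwise disjoint. The other blocks have at most $d$ points. If $d\ge3$, then almost all blocks through a given point have exactly $d$ points, and the web is rich.

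\subsection{Fundamental groups}
We use the definitions of \cite[\S2.3]{PT}. For a profinite group $\Pi$, let $\Pi^{(2)}$ be the common kernel of the elements of $\HH^1(\Pi,\Lambda)$, and put $\Pi^a=\Pi/\Pi^{(2)}$. Let $\Pi^{(3)}$ be the common kernel of those $\chi\in\HH^1(\Pi^{(2)},\Lambda)^\Pi$ whose transgression $d_2\chi\in\HH^2(\Pi^a,\Lambda)$ is a sum of cup products, and put $\Pi^c=\Pi/\Pi^{(3)}$.

For any family $\Sigma$, define $\Ucal_A\subset\Pbb^n_k$ and $\Pibf^\star_\Sigma$ as in the introduction, with a geometric generic point as base point. Let $\PIsom^c(\Pibf^a_\Sigma,\Pibf^a_{\Sigma'})$ be the set of continuous isomorphisms which lift to isomorphisms $\Pibf^c_\Sigma\to\Pibf^c_{\Sigma'}$, modulo $\Lambda^\times$. For $\Sigma=\Sigma'$ we write $\PAut^c$. For a category of varieties, $\Pi^a$ and $\Pi^c$ are functors to profinite groups with outer homomorphisms, and $\PAut^c$ is defined likewise.

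Let $\Isom(\Sigma,\Sigma')$ be the set of semilinear isomorphisms of the ambient projective spaces which carry $\Sigma$ onto $\Sigma'$. These are isomorphisms of schemes, so there is a canonical map
\begin{equation}\label{eq:can}
\Isom(\Sigma,\Sigma')\longrightarrow\PIsom^c(\Pibf^a_\Sigma,\Pibf^a_{\Sigma'}).
\end{equation}

\subsection{Main results}
The Main Theorem is a special case of Theorems~\ref{thm:A} and~\ref{thm:B}.

\begin{maintheorem}\label{thm:A}
Let $k_0$ be a field of characteristic zero with algebraic closure $k$, and $C$ a reduced plane curve of degree $d\ge3$ over $k_0$. Let $\Sigma$ be any Galois-stable family which contains almost all points of $C(k)$, but no point of multiplicity $>d-2$ on $C$. Then
\[ \rho:\Gal(k|k_0)\longrightarrow\PAut^c(\Pi^a_{\Lscr_\Sigma}) \]
is an isomorphism. If instead $k_0=\Qbb$, $d\le2$ and $\Sigma$ is the smooth locus of $C$, then $\rho$ is not surjective.
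\end{maintheorem}

\begin{maintheorem}\label{thm:B}
If $\Sigma$ and $\Sigma'$ are nonconical webs of degrees at least four over $k$ and $k'$, then \eqref{eq:can} is bijective. If instead $\Sigma=\Sigma'$ is the full smooth locus of its curve, and is conical or of degree at most three, then \eqref{eq:can} is not surjective.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
The map \eqref{eq:can} is bijective for complete families, in all characteristics $\ne\ell$. Moreover, let $k_0$ be perfect with algebraic closure $k$, let $n\ge2$, and let $\Hscr$ be the category of complements of hyperplane arrangements in $\mathbb A^n_k$ defined over $k_0$, with inclusions as the only morphisms. Then $\Gal(k|k_0)\to\PAut^c(\Pi^a_\Hscr)$ is an isomorphism.
\end{maintheorem}

The category of \cite[\S2.4]{PT} is obtained from $\Hscr$ by adding $\Mcal_{0,4}$ and projections to it which are surjective on $\Pi^a$. A symmetry of that category is thus determined by its restriction to $\Hscr$, and so Theorem~\ref{thm:C} contains the main result of \cite{PT}.

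\section{Cohomology}

Let $R$ be a finite nonzero quotient of $\Lambda$. For $A\subset\Sigma$, let $\Hbf(A)$ be the module of finitely supported functions $A\to R$ with sum zero. Write $e_x$ for the indicator function of $x$, and $\|\alpha\|$ for the size of the support of $\alpha$. For a block $L$, put $\eps_L(\alpha)=\sum_{x\in L}\alpha(x)$.

\subsection{Kummer classes and relations}
For finite nonempty $A$, Kummer theory gives $\HH^1(\Ucal_A,R)=\Hbf(A)$, see \cite[\S3.1]{PT}. Put
\[ \Rcal(A):=\sum_L\wedge^2\Hbf(L\cap A)\subset\wedge^2\Hbf(A). \]
The following is the degree two part of the theorem of Orlik and Solomon \cite{OS}. We include a proof which is valid for our fields and coefficients.

\begin{fact}\label{fact:OS}
The cup product on $\HH^1(\Ucal_A,R)$ is alternating, and its kernel on $\wedge^2\Hbf(A)$ is $\Rcal(A)$. One has $\alpha\cup\beta=0$ if and only if
\begin{equation}\label{eq:cup}
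\alpha(x)\,\eps_L(\beta)=\beta(x)\,\eps_L(\alpha)\quad\text{for all blocks $L$ and all $x\in L$.}
\end{equation}
\end{fact}
\begin{proof}
Each class is a pullback from $\mathbb G_m$, and all classes in $\Hbf(L\cap A)$ are pullbacks from one affine curve. So the product is alternating and kills $\Rcal(A)$. Take the residue of $\alpha\cup\beta$ along the hyperplane $x$, and then along the base locus of the pencil $L$. By the formula for the tame symbol, the result $\partial_{L,x}(\alpha\cup\beta)$ is, up to sign, the difference of the two sides of \eqref{eq:cup}.

Fix $o\in A$, and choose a point $x_L$ in each block $L$ of $A$ with $o\notin L$. The elements $(e_{x_L}-e_o)\wedge(e_y-e_o)$, with $y\in L\smin\{x_L\}$, generate $\wedge^2\Hbf(A)/\Rcal(A)$. Up to sign, the maps $\partial_{L,y}$ are dual to them. Hence these maps are jointly injective on the quotient, which gives both assertions.
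\end{proof}

An isomorphism $\gamma:\Hbf(\Sigma)\to\Hbf(\Sigma')$ is \emph{admissible} if it carries $\Rcal(\Sigma)$ onto $\Rcal(\Sigma')$. It is \emph{monomial} if $\gamma=c\cdot f_*$ for some $c\in R^\times$ and some bijection $f:\Sigma\to\Sigma'$. For infinite families, $c$ and $f$ are then unique. By \eqref{eq:cup}, distinct points $x,y,z$ are collinear if and only if $(e_x-e_z)\cup(e_y-e_z)=0$. Thus $c\cdot f_*$ is admissible exactly when $f$ is a collineation.

\subsection{Isotropic subspaces}
Here $R=\Fbb_\ell$. A subspace $W\subset\Hbf(\Sigma)$ is \emph{isotropic} if the cup product vanishes on it. Its \emph{support} $T$ is the union of the supports of its elements. We write $w(x)\in W^*$ for evaluation at $x$.

\begin{lemma}\label{lem:iso}
Let $W$ be isotropic with support $T$.
\begin{enumerate}
\item If a block $L$ contains points $x,y$ with $w(x),w(y)$ independent, then $\sum_{z\in L}w(z)=0$.
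\item If $\alpha\in W$ and $b\in T\smin\supp\alpha$, then $\eps_L(\alpha)=0$ for all blocks $L\ni b$. In particular, for $a\in\supp\alpha$ the block $\overline{ab}$ contains a second point of $\supp\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:cup}, one has $\eps_L\wedge w(x)=0$ on $W$ for all $x\in L$. This gives (1). For (2), apply \eqref{eq:cup} at $b$, with $\beta\in W$ chosen so that $\beta(b)\ne0$.
\end{proof}

\begin{lemma}\label{lem:pencils}
An admissible isomorphism $\gamma$ induces a bijection $P\mapsto P'$ between the infinite blocks of $\Sigma$ and those of $\Sigma'$, such that $\gamma\Hbf(P)=\Hbf(P')$.
\end{lemma}
\begin{proof}
Let $\alpha\ne0$ and $\alpha\cup\beta=0$, and apply Lemma~\ref{lem:iso}(2). If $\supp\alpha$ lies in a block $L$, so does $\supp\beta$, and the annihilator of $\alpha$ is $\Hbf(L)$. Otherwise each point of $\supp\beta\smin\supp\alpha$ lies on two distinct lines spanned by points of $\supp\alpha$, and the annihilator has finite dimension. So the spaces $\Hbf(P)$ are exactly the infinite-dimensional annihilators of nonzero elements.
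\end{proof}

\section{Fundamental groups}

\subsection{From groups to cohomology}
For every finite nonzero quotient $R$ of $\Lambda$, we have $\Hom(\Pi^a_{\Ucal_A},R)=\Hbf(A)$, and hence $\Hom_{\mathrm{cont}}(\Pibf^a_\Sigma,R)=\Hbf(\Sigma)$.

\begin{lemma}\label{lem:adm}
An isomorphism $\Pibf^a_\Sigma\to\Pibf^a_{\Sigma'}$ which lifts to the groups $\Pibf^c$ induces an admissible isomorphism. So does an automorphism of the functor $\Pi^a$ on $\Lscr_\Sigma$ or $\Hscr$ which lifts to $\Pi^c$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the fundamental group of $\Ucal_A$. Cohomology with finite coefficients turns our inverse limits into direct limits. It thus suffices to show that the maps from $\Hbf(A)^{\otimes2}$ to $\HH^2(\Pi^c,R)$ and to $\HH^2(\Ucal_A,R)$ have the same kernel.

The second map factors through the first. By Fact~\ref{fact:OS}, its kernel is generated by tensors $\alpha\otimes\beta$, where $\alpha=\beta$ or both factors are supported on one block. Lift these to classes of the same kind with coefficients in $\Lambda$. Their product vanishes in $\HH^2(\Ucal_A,\Lambda)$, and so in its subgroup $\HH^2(\Pi,\Lambda)$. In $\HH^2(\Pi^a,\Lambda)$ it therefore equals $d_2\chi$ for some $\chi$. This $\chi$ kills $\Pi^{(3)}$ by definition, so the product vanishes on $\Pi^c$.
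\end{proof}

\subsection{Lifting collineations}
The next lemma is used only for the negative assertions.

\begin{lemma}\label{lem:lift}
Let $f$ be a collineation of finite order of a web $\Sigma$. There are compatible automorphisms of the groups $\Pi^c_{\Ucal_A}$, indexed by the nonempty finite $f$-stable sets $A$, which induce $f_*$ on $\Hbf(\Sigma)$.
\end{lemma}
\begin{proof}
Let $\Gamma_A$ be the geometric fundamental group of the intersection of $\Ucal_A$ with a generic line of the original plane. It is generated by meridians $m_a$, $a\in A$, subject to the single relation $\prod m_a=1$. A suitable braid gives an automorphism which sends each $m_a$ to a conjugate of $m_{f(a)}$. The automorphisms with this property form a compact set, and they descend to $\Gamma_B$ for $f$-stable $B\subset A$. So we may choose them compatibly for all $A$.

By Zariski's theorem, $\Gamma_A$ surjects onto the fundamental group of $\Ucal_A$, and the two groups have the same quotient $\Pi^a$. By functoriality of $d_2$, the kernel of $\Gamma_A\to\Pi^c_{\Ucal_A}$ is the common kernel of those $\chi\in\HH^1(\Gamma_A^{(2)},\Lambda)^{\Gamma_A}$ for which $d_2\chi$ is a sum of cup products that vanishes on $\Ucal_A$. Fact~\ref{fact:OS}, passed to the limit if $\Lambda=\Zbb_\ell$, shows that our automorphisms preserve this condition. Hence they descend.
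\end{proof}

\section{The local theory}

\subsection{The main local theorem}
This section proves the following result.

\begin{theorem}\label{thm:local}
An admissible isomorphism $\gamma:\Hbf(\Sigma)\to\Hbf(\Sigma')$ is monomial in each of the following cases.
\begin{enumerate}
\item $\Sigma=\Sigma'$ is rich and is partitioned into finite sets, and $\gamma\Hbf(A)=\Hbf(A)$ for every finite union $A$ of these sets.
\item $\Sigma$ and $\Sigma'$ are complete.
\item $\Sigma$ and $\Sigma'$ are webs of degrees $d,d'\ge4$.
\end{enumerate}
\end{theorem}

\subsection{Reduction modulo $\ell$}
Assume the theorem for $R=\Fbb_\ell$. For general $R$, we may compose with a monomial map and suppose that $\Sigma=\Sigma'$ and $\gamma\equiv1\pmod\ell$. We show that $\gamma$ is a scalar.

Let $x,y,z$ be distinct points of a block $L$, and put $\alpha=\gamma(e_x-e_z)$ and $\beta=\gamma(e_y-e_z)$. The element $\beta_1=\beta-\beta(x)\alpha(x)^{-1}\alpha$ vanishes at $x$, and $\alpha\cup\beta_1=0$. For a block $M\ne L$ through $x$, both $\alpha(x)$ and $\eps_M(\alpha)$ are units. So \eqref{eq:cup} gives first $\eps_M(\beta_1)=0$, and then $\beta_1|_M=0$. Thus $\beta_1\in\Hbf(L)$. Likewise $\alpha-\alpha(y)\beta(y)^{-1}\beta\in\Hbf(L)$. These two elements generate the same module as $\alpha,\beta$. Hence $\gamma\Hbf(L)\subset\Hbf(L)$ for every long block $L$.

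Now let $x,y,z$ be noncollinear points which span three long blocks. Since
\[ \Hbf(\overline{xy})\cap\bigl(\Hbf(\overline{xz})+\Hbf(\overline{yz})\bigr)=R\cdot(e_x-e_y), \]
the elements $e_x-e_y$, $e_y-e_z$, $e_z-e_x$ are eigenvectors of $\gamma$. Their sum is zero, so their eigenvalues agree. If $\overline{xy}$ and $\overline{xy'}$ are long, richness provides a point $z$ outside both, which is joined to $x,y,y'$ by long blocks. Therefore $e_x-e_y$ and $e_x-e_{y'}$ are eigenvectors with the same eigenvalue. Finally, any two points are joined by long blocks to a common third point. So $\gamma$ is a scalar.

For the rest of the section, $R=\Fbb_\ell$.

\subsection{Inertia elements}
The dual of $\Hbf(\Sigma)$ is the space of all functions on $\Sigma$ modulo constants. Write $\delta_x$ for evaluation at $x$, which is the inertia element of the hyperplane $x$. The $\delta_x$ form a basis of the subspace of \emph{almost constant} functions, and we represent the elements of this subspace by finitely supported functions.

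For any function $\sigma$, let $\Ubf_\sigma$ be the image of $\Rcal(\Sigma)$ under contraction with $\sigma$. It is the sum of the spaces $\Hbf(L)\cap\ker\sigma$ over the blocks $L$ on which $\sigma$ is not constant. Admissibility gives $\gamma\Ubf_{\gamma^*\sigma'}=\Ubf_{\sigma'}$. The space $\Ubf_x:=\Ubf_{\delta_x}$ consists of the $\alpha$ with $\alpha(x)=0$ and $\eps_L(\alpha)=0$ for all $L\ni x$. It is the module $\Ubf^1$ of \cite{PT}.

\begin{lemma}\label{lem:almost}
Let $\Sigma,\Sigma'$ be rich. If $\gamma^*$ and its inverse preserve almost constant functions, then $\gamma$ is monomial.
\end{lemma}
\begin{proof}
Write $U\preceq U'$ if $U\cap U'$ has finite codimension in $U$. This relation is transitive. We make two observations.

First, if $\sigma$ has finite support and $y\in\supp\sigma$, then $\Ubf_y\preceq\Ubf_\sigma$. Indeed, $\Ubf_y$ is the sum of the spaces $\Hbf(L\smin\{y\})$ with $L\ni y$. Such a space lies in $\Ubf_\sigma$ if $L$ contains no other point of $\supp\sigma$. Each of the finitely many other blocks is either finite, or such that $\sigma$ is not constant on it. In both cases $\Hbf(L)\preceq\Ubf_\sigma$.

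Second, $\Ubf_z\preceq\Ubf_y$ implies $z=y$. The hypothesis shows that $\eps_M$ kills $\Ubf_z$ for almost all blocks $M\ni y$. Suppose that $z\ne y$. By richness, infinitely many such $M$ avoid $z$ and contain a point $x$ for which $\overline{xz}$ has a third point $x_1$. Then $e_x-e_{x_1}\in\Ubf_z$ and $\eps_M(e_x-e_{x_1})=1$, a contradiction.

Now let $b\in\Sigma'$. Expanding $\delta_b=(\gamma^*)^{-1}\gamma^*\delta_b$, we find $y\in\supp\gamma^*\delta_b$ with $b\in\supp(\gamma^*)^{-1}\delta_y$. For any $z\in\supp\gamma^*\delta_b$ we then have $\gamma\Ubf_z\preceq\Ubf_b\preceq\gamma\Ubf_y$, so $z=y$. Thus there is a bijection $f$ with $\gamma^*\delta_{f(x)}=c_x\delta_x$ for all $x$. The function $\gamma(e_x-e_y)=c_xe_{f(x)}-c_ye_{f(y)}$ has sum zero, so the $c_x$ are all equal.
\end{proof}

Given a base point $o\in\Sigma$, we shall write
\[ D_x:=\gamma(e_x-e_o),\qquad \sigma_b(x):=D_x(b)\qquad(x\in\Sigma,\ b\in\Sigma'). \]
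The function $\sigma_b$ represents $\gamma^*\delta_b$.

\subsection{Cases (1) and (2)}
In case (1), $\gamma$ preserves $\Hbf(\Sigma\smin O)$ for each set $O$ of the partition. So $\sigma_b$ is constant outside $O$ when $b\in O$. The same holds for $\gamma^{-1}$, and Lemma~\ref{lem:almost} applies.

In case (2), all blocks are infinite. Apply Lemma~\ref{lem:pencils} to the sides of a triangle with two vertices $x,y$. It shows that $D_x-D_y$ lies in $\Hbf(P_1')\cap(\Hbf(P_2')+\Hbf(P_3'))$ for three distinct blocks $P_i'$. Hence $\|D_x-D_y\|=2$. The supports of the $D_x$, $x\ne o$, are therefore infinitely many distinct pairs, any two of which meet. So they have a common point $o'$, and $D_x=c_x(e_{f(x)}-e_{o'})$. Since $\|D_x-D_y\|=2$, the $c_x$ are equal. Put $f(o)=o'$. Then $f$ is bijective because $\gamma$ is, and $\gamma$ is monomial.

In case (3), by symmetry and Lemma~\ref{lem:almost}, it suffices to show that every $\sigma_b$ is almost constant. By Lemma~\ref{lem:pencils}, either both curves contain a line or neither does.

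\subsection{Curves which contain a line}
Let $P,P'$ be corresponding infinite blocks, and take $o\in P$. Then $D_p\in\Hbf(P')$ for $p\in P$. For $x\notin P$, let $\bar D_x$ be the restriction of $D_x$ to $\Sigma'\smin P'$. These restrictions are linearly independent. Note that almost all blocks through a point $x\notin P$ are long and meet $P$.

\emph{Step 1: if $b\in P'$, then $\sigma_b$ differs by a constant from a function with finite support in $P$.}
Fix $x\notin P$. Let $B$ be the union of the blocks joining $b$ to the points of $\supp\bar D_x$. It is finite, since $P'$ is the only infinite block through $b$. For almost all $p\in P$, the block $\overline{xp}$ has a third point $y$. By linear independence, for almost all $p$ there is also a point $c\in\supp\bar D_y\smin B$. The elements $\alpha=D_x-D_p$ and $D_y-D_p$ span an isotropic plane, and Lemma~\ref{lem:iso}(2) gives $\eps_{\overline{bc}}(\alpha)=0$. But $\alpha$ vanishes on $\overline{bc}\smin\{b\}$. Hence $\sigma_b(x)=\sigma_b(p)$ for almost all $p\in P$. As $x$ was arbitrary, the claim follows.

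\emph{Step 2: if $b\notin P'$ and $\sigma=\sigma_b$ has a zero $y\notin P$, then $\sigma$ has finite support.}
This step adapts \cite[Theorem~5.3]{PT}. The function $\sigma$ vanishes on $P$. Since $\Ubf_b\cap\Hbf(P')=0$, we have $\Ubf_\sigma\cap\Hbf(P)=0$. If a block through $y$ meets $\supp\sigma$ and contains $p\in P$, then $e_y-e_p\in\Ubf_\sigma$. So there is at most one such block, and $\supp\sigma$ is covered by finitely many blocks through $y$. If one of them, say $Q$, is infinite, choose a zero of $\sigma$ outside $P\cup Q$ and repeat the argument. This shows that $Q\cap\supp\sigma$ is finite as well.

\emph{Step 3: every $b\notin P'$ satisfies the hypothesis of Step 2.}
Call $b$ exceptional if it does not. Exceptional points lie in $\supp D_x$ for every $x\notin P$, so they are finite in number. Suppose that $b$ is one, and put $\sigma=\sigma_b$. Choose a finite long block $L'\ni b$ which meets $P'$ and contains no other exceptional point. Then
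\[ \tau:=\sum_{c\in L'\smin\{b\}}\gamma^*\delta_c \]
kills $\Ubf_\sigma$. By Steps 1 and 2, $\tau$ is represented by a finitely supported function. The terms with $c\notin P'$ are independent and vanish on $P$, while the remaining term is supported on $P$. So $\tau(y)\ne0$ for some $y\notin P$. Choose $p\in P$ and a third point $z\in\overline{yp}$ with $\tau(p)=\tau(z)=0$. The element
\[ \sigma(y)(e_z-e_p)-\sigma(z)(e_y-e_p) \]
lies in $\Ubf_\sigma$, but $\tau$ takes the value $-\sigma(z)\tau(y)\ne0$ on it. This is a contradiction.

\subsection{Curves which contain no line}
Now all blocks of $\Sigma'$ have at most $d'$ points. We need the following incidence bound.

\begin{fact}[{\cite[Theorem~6.1]{RSZ}}]\label{fact:RSZ}
Let $C_1,C_2,C_3$ be irreducible complex plane curves of degree at most $d'$, not necessarily distinct, whose union is neither a line nor a cubic. If $S_i\subset C_i$ has at most $N$ elements, then $S_1\times S_2\times S_3$ contains $O_{d'}(N^{11/6})$ collinear triples of distinct points.
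\end{fact}

The bound holds over $k'$, since finitely generated subfields of $k'$ embed in $\Cbb$. Four collinear points cannot lie on one irreducible cubic. So every collinear quadruple in $\Sigma'$ contains a triple to which the bound applies. Hence $N$ points of $\Sigma'$ determine $o(N^2)$ collinear quadruples.

Let $W_n\subset\Hbf(\Sigma')$ be three-dimensional isotropic subspaces, with supports $T_n$ such that $|T_n|\to\infty$. Choose bases, so that evaluation gives maps $w:T_n\to\Fbb_\ell^3\smin\{0\}$. After passing to a subsequence, the limits
\[ \mu(v)=\lim_n|w^{-1}(v)|/|T_n| \]
exist. Put $V=\{v:\mu(v)>0\}$.

\begin{lemma}\label{lem:large}
In this situation, the following hold.
\begin{enumerate}
\item Every nonzero $\alpha\in W_n$ satisfies $|T_n|\le d'\|\alpha\|$. In particular, $V$ spans $\Fbb_\ell^3$.
\item One has $\mu(v)\ge\ell^{-3}$ for all $v\in V$.
\item A linear form which is not constant on $V$ takes every value in $\Fbb_\ell$ on $V$. A nonzero linear form can be constant on $V$ only if $\ell=3$.
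\end{enumerate}
\end{lemma}
\begin{proof}
Fix $a\in\supp\alpha$. By Lemma~\ref{lem:iso}(2), the blocks which join $a$ to the other points of $\supp\alpha$ cover $T_n$. This proves (1).

Let $v,v'\in V$ be independent, and put $v''=-v-v'$. By Lemma~\ref{lem:iso}(1) and the bound on quadruples, all but $o(|T_n|^2)$ pairs $(x,x')\in w^{-1}(v)\times w^{-1}(v')$ span a block with exactly one further point $x''$ of $T_n$, and then $w(x'')=v''$. The map $(x,x')\mapsto(x'',x')$ is injective on these pairs. So $\mu(v'')\ge\mu(v)$, and $v''\in V$. By symmetry, $\mu(v)=\mu(v')=\mu(v'')$. As $V$ spans, $\mu$ is constant on $V$, which gives (2).

If a linear form $\lambda$ is not constant on $V$, there are independent $v_1,v_2\in V$ with $\lambda(v_1)\ne\lambda(v_2)$. For $v\in V$ outside their span, we have $v+v_1-v_2=-v_2-(-v_1-v)\in V$. Iterating shows that $\lambda$ takes every value. If $\lambda\ne0$ has the constant value $c$ on $V$, then $c\ne0$ and $3c=\lambda(v+v'+v'')=0$.
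\end{proof}

\begin{proposition}\label{prop:bounded}
The numbers $\|D_x\|$, $x\in\Sigma$, are bounded.
\end{proposition}
\begin{proof}
Suppose that $N_n:=\|D_{y_n}\|\to\infty$. We pass to subsequences finitely many times below. For fixed $x\in\Sigma$ and large $n$, the block $\overline{xy_n}$ has two further points $z_n,z_n'$, because $d\ge4$. Lemma~\ref{lem:large} applies to the isotropic spaces $W_{x,n}$ with bases
\[ D_{y_n}-D_x,\qquad D_{z_n}-D_x,\qquad D_{z_n'}-D_x. \]
First take $x=o$. As $V$ spans, the first two coordinates cannot both be constant on $V$. Also $\|D_{z_n}\|\to\infty$ by Lemma~\ref{lem:large}(1). After exchanging $y_n$ and $z_n$ if necessary, $D_{y_n}$ therefore takes each nonzero value on a proportion of its support which is bounded away from zero.

The same is then true of $D_{y_n}-D_x$ for every fixed $x$. So, by Lemma~\ref{lem:large}, the first coordinate is nonconstant on the set $V$ attached to $x$, and it takes the value zero. Let $B_{x,n}$ be the set of points in the support of $W_{x,n}$ at which $D_{y_n}-D_x$ vanishes. We obtain
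\[ |B_{x,n}|\ge(\ell^{-3}-o(1))N_n. \]
For $b\in B_{x,n}$, Lemma~\ref{lem:iso}(2) says that $D_{y_n}-D_x\in\Ubf_b$. This has two consequences.

First, if $b\in B_{x,n}\cap B_{x',n}$ with $x\ne x'$, then $0\ne D_x-D_{x'}\in\Ubf_b$. So $b$ lies in a block joining two points of $\supp(D_x-D_{x'})$, and $|B_{x,n}\cap B_{x',n}|=O(1)$. Second, each $b\in B_{x,n}$ is collinear with at least $N_n-O(1)$ ordered pairs of distinct points of $\supp D_{y_n}$.

Each such pair is collinear with at most $d'$ points of $\Sigma'$. Using $m$ distinct points $x$, we find
\[ (m\ell^{-3}-o(1))N_n\cdot(N_n-O(1))\le d'N_n^2. \]
This is false for $m>d'\ell^3$ and large $n$.
\end{proof}

\begin{proposition}
Every $\sigma_b$ is almost constant.
\end{proposition}
\begin{proof}
Let $N$ be a bound for the $\|D_x\|$. If $\sigma_b$ is not almost constant, it takes two values infinitely often. By the infinite sunflower lemma, there are sequences $x_i$ and $y_j$ in the two level sets with
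\[ D_{x_i}=\alpha_1+E_i,\qquad D_{y_j}=\alpha_2+F_j. \]
Here the $E_i$ are nonzero functions with pairwise disjoint supports, and so are the $F_j$. The function $\alpha_0=\alpha_1-\alpha_2$ is nonzero at $b$.

We may assume that $E_i=\sum_{r=1}^m c_re_{p_{r,i}}$ with $m$ and the $c_r\ne0$ fixed, and that the tuples $(p_{r,i})_r$ are Zariski dense in an irreducible variety $X$ of positive dimension. None of the $m$ entries is constant on $X$. Define $Y$ in the same way from the $F_j$. For each $i$ and almost all $j$, the block $\overline{x_iy_j}$ is long. Then $\alpha_0+E_i-F_j$ lies in an isotropic plane whose support has at most $3N$ points. By \eqref{eq:cup} and the finiteness of $\Fbb_\ell$, this is a constructible condition on $X\times Y$. It holds on a dense set, and hence at the generic point.

We thus work over an algebraic closure of $k'(X\times Y)$. Let $K_1,K_2$ be the algebraic closures in it of $k'(X),k'(Y)$, so that $K_1\cap K_2=k'$. Call a point \emph{constant} if it is defined over $k'$. We have an isotropic plane $W$, with support $T$, and an element $\alpha\in W$ with
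\[ \supp\alpha=S_0\sqcup S_1\sqcup S_2. \]
All three sets are nonempty, $S_0$ consists of constant points, and $S_i$ consists of nonconstant $K_i$-points for $i=1,2$. Since the curve contains no line, a block containing two $K_i$-points consists of $K_i$-points. The same holds for constant points.

We claim that $T\smin\supp\alpha$ contains a nonconstant point. Otherwise every point of $T$ is defined over $K_1$ or $K_2$. For $p\in S_1$ and $q\in S_2$, the block $\overline{pq}$ then has no third point in $T$. By Lemma~\ref{lem:iso}(1), $w(p)$ and $w(q)$ are proportional. So the values of $w$ on $S_1\cup S_2$ span a one-dimensional space, and some constant point $r\in T$ has $w(r)$ outside this space. The block $\overline{rp}$ contains no other constant point, so the sum of $w$ over it is nonzero. This contradicts Lemma~\ref{lem:iso}(1) and proves the claim.

Let $c$ be such a point, and take $a\in S_0$. By Lemma~\ref{lem:iso}(2), $\overline{ac}$ contains a second point of $\supp\alpha$. This point is nonconstant, since $c$ is. By symmetry we may assume that it lies in $S_1$, so that $c$ is a $K_1$-point. Now take $q\in S_2$. The block $\overline{cq}$ contains a second point $q'$ of $\supp\alpha$. It is not a $K_1$-point, since $q$ is not. Hence $q'\in S_2$, and $c$ is a $K_2$-point. So $c$ is constant, a contradiction.
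\end{proof}

This completes the proof of Theorem~\ref{thm:local}.

\section{The global theory}

\subsection{Collineations which preserve Galois orbits}

\begin{proposition}\label{prop:orbits}
Let $\Sigma$ be as in the first part of Theorem~\ref{thm:A}, and put $G=\Gal(k|k_0)$. A collineation $f$ of $\Sigma$ which preserves every $G$-orbit is induced by an element of $G$.
\end{proposition}
\begin{proof}
Fix a geometric component $C_1$ of $C$ and a finite $G$-stable set $A\subset\Sigma$. Let $K|k_0$ be a finite Galois extension over which the points of $A$ are rational. Call a line \emph{proper} if it is not contained in $C$. Since $f$ preserves $C\cap\Sigma$, it sends blocks on proper lines to blocks on proper lines.

By the hypothesis on multiplicities, almost every line through a point of $A$ contains at least two points of $(C\cap\Sigma)\smin A$, and no second point of $A$. Let $E\subset C$ be a finite set which contains the singular points, the sets $C\smin\Sigma$ and $C\cap A$, and the points of $C$ on the proper lines which are exceptions to this statement. Let $Y\subset C\times C$ be the union of the diagonal and the set of pairs $(x_1,x_2)$ with the following property: for some $y\in C\smin A$, each $x_i$ lies on a proper line joining $y$ to a point of $A$. Then $Y$ is constructible and $G$-stable, and $\dim Y\le1$.

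Choose a proper line $L$ over $K$ such that
\begin{enumerate}
\item $L$ avoids $E$, and no two distinct points of $L\cap C$ form a pair in $Y$;
\item $(L\cap C)\times(gL\cap C)$ avoids $Y$ for all $g\ne1$ in $\Gal(K|k_0)$.
\end{enumerate}
These conditions hold on a dense open set of tuples of lines indexed by $\Gal(K|k_0)$. The tuples $(gL)_g$ are Zariski dense because $k_0$ is infinite, so $L$ exists. Take $x\in L\cap C_1$. For $g,h\in G$, the relation $(gx,hx)\in Y$ now implies that $g|_K=h|_K$ and $gx=hx$.

Write $f(x)=gx$. Let $a\in A$ be such that the line $M$ through $a$ and $x$ is proper. Since $x\notin E$, there is a point $y\ne x$ of $(C\cap\Sigma)\smin A$ on $M$. Write $f(y)=hy$. The triples $f(a),gx,hy$ and $ha,hx,hy$ both lie on proper lines. Hence $(gx,hx)\in Y$, so that $gx=hx$ and $ga=ha$. Thus $f(a)$ lies on $hM$, whose only point in $A$ is $ha$. We conclude that $f(a)=ga$.

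The line $M$ is proper unless $C_1$ is a line containing $a$. Let $A$ grow. By compactness, there is $g_1\in G$ which agrees with $f$ on $\Sigma$ if $C_1$ is not a line, and on $\Sigma\smin C_1$ if it is. It remains to treat a union of lines $C_1,\dots,C_d$. Any two of the corresponding elements $g_i$ agree at almost all points of a third line, so they are equal. As no point of $\Sigma$ lies on every $C_i$, we are done.
\end{proof}

\subsection{Collineations of webs}

\begin{theorem}\label{thm:collineation}
Every collineation between nonconical webs of degree at least four extends to a semilinear isomorphism of the ambient planes.
\end{theorem}

Let $\Sigma\subset C$ be such a web. Let $\Mcal$ be the first-order structure on $\Sigma$ whose only basic relation is collinearity. ``Definable'' means definable in $\Mcal$ with parameters. We refer to \cite{Pi} for the terminology of stability theory. Recall that in a \emph{one-based} structure, the canonical base of any strong type is algebraic over each of its realizations.

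\begin{fact}\label{fact:field}
Let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}
\item \textup{\cite[Main Theorem]{Ca}} A structure which is interpretable in $k$ and is not one-based interprets the field $k$.
\item \textup{\cite[Theorem~4.15]{Poi}} An infinite field interpretable in $k$ is isomorphic to $k$ by a constructible map.
\end{enumerate}
\end{fact}

The next lemma goes back to Kasner \cite{Ka}.

\begin{lemma}\label{lem:Kasner}
Let $\theta$ be a germ of biholomorphism of the complex projective plane. Suppose that there are four pairwise transverse foliations by lines whose leaves are mapped into lines by $\theta$. Then $\theta$ is projective.
\end{lemma}
\begin{proof}
Choose affine coordinates $(s,t)$ in which no leaf is vertical. By the chain rule, the curves which $\theta$ maps into lines are the solutions of an equation $t''=Q(s,t,t')$, where $Q$ is a polynomial of degree at most three in $t'$. At each point, $Q$ vanishes on four slopes, so $Q=0$. Thus $\theta$ maps all lines into lines, and a holomorphic germ with this property is projective.
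\end{proof}

\begin{lemma}\label{lem:onebased}
If $k=\Cbb$, then $\Mcal$ is not one-based.
\end{lemma}
\begin{proof}
There is a line, not contained in $C$, whose intersection divisor with $C$ contains $2p+q+r$ with $p,q,r$ distinct. If $C$ has a nonlinear component, take a general tangent to it. Otherwise, some point lies on at least two and at most $d-2$ components, and we take a general line through this point. On nearby lines, the cross-ratio of four distinct intersection points tends to one of $0,1,\infty$. So these cross-ratios take infinitely many values.

Let $k_1\subset\Cbb$ be a countable algebraically closed field of definition of $\Sigma$. By the above, a line which is generic over $k_1$ contains points $a,b,x,y\in\Sigma$ whose cross-ratio
\[ \lambda=\frac{(y-a)(x-b)}{(x-a)(y-b)} \]
is transcendental over $k_1$. Any two of these points are algebraically independent over $k_1$. After exchanging $x$ and $y$ if necessary, $\lambda$ is therefore transcendental over $k_1(x)$.

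Let $S$ be the set of pairs $(s,t)$ such that, for some $r$, both $a,s,r$ and $b,r,t$ are triples of distinct points in blocks with at most $d$ elements. This set is one-dimensional and definable over $a,b$. It contains the graph of the germ $(C,x)\to(C,y)\to(C,x)$ obtained by projecting from $a$ and then from $b$. The derivative of this germ is $\lambda\ne1$. Let $S_0$ be the Zariski closure of its graph. This irreducible curve meets the diagonal in a finite set, so $x$ and $\lambda$ are algebraic over any field of definition of $S_0$ containing $k_1$. The same is then true of $a$ and $b$, which are algebraic over $k_1(x,\lambda)$.

Let $e$ be a generic point of $S_0$ over $\overline{k_1(a,b)}$. Split $S$ into finitely many sets which are strongly minimal in $\Mcal$ and definable over the algebraic closure of $a,b$ in $\Mcal^{\mathrm{eq}}$. The piece $S_1$ containing $e$ contains almost all of $S_0$. If $\Mcal$ were one-based, then $S_1$ would have, up to finite sets, only finitely many images under the automorphisms of $\Mcal$ which fix $e$. These include $\Aut(\Cbb|k_1(e))$, so $S_0$ would be defined over $\overline{k_1(e)}$. Then $a,b$ would be algebraic over $k_1(e)$. This is impossible, since $e\in C\times C$ while $k_1(a,b,e)$ has transcendence degree three over $k_1$.
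\end{proof}

\begin{proposition}\label{prop:internal}
There are an infinite field $F$ interpretable in $\Mcal$ and a definable map $u:\Sigma\to F^m$ which is injective outside a finite set.
\end{proposition}
\begin{proof}
The assertion depends only on the theory of $\Mcal$. This theory does not change under extension of the algebraically closed base field, so we may assume that $k=\Cbb$. By Lemma~\ref{lem:onebased} and Fact~\ref{fact:field}, $\Mcal$ interprets a field $F$, which we identify constructibly with $\Cbb$. Outside a finite set, a definable map $\Sigma\to F^m$ is then rational on each component of $C$.

We first find such a map with infinite image. Let $B$ be a finite set of parameters for $F$, and take $c\in F$ not algebraic over $B$ in $\Mcal^{\mathrm{eq}}$. Add to $B$, one at a time, the entries of a tuple which represents $c$. At some stage we obtain a set $B$ and a point $s\in\Sigma$ such that $c$ is algebraic over $B\cup\{s\}$, but not over $B$. Some elementary symmetric function of the conjugates of $c$ over $B\cup\{s\}$ is not algebraic over $B$. It is the value at $s$ of a $B$-definable map $\Sigma\to F$, whose image must be infinite.

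For a definable map $u=(u_1,\dots,u_m)$ and $a\in\Sigma$, let $u^a(x)$ be the vector of coefficients of the polynomial
\[ \prod_{y\in\overline{ax}}\bigl(t_0+u_1(y)t_1+\dots+u_m(y)t_m\bigr) \]
if $x\ne a$ and $\overline{ax}$ is finite, and put $u^a(x)=0$ otherwise. This map is definable uniformly in $a$, and it encodes the multiset $u(\overline{ax})$. If $u$ is nonconstant on a component $C_1$, then $u^a$ is nonconstant on a given component $C_2$, provided that neither of them is a line through $a$. Such a point $a$ exists. So each component carries a nonconstant definable map.

Let $Z(u)\subset C\times C$ be the union of the positive-dimensional components of the closure of $\{(x,x'):u(x)=u(x')\}$. Choose $u$ such that $Z=Z(u)$ is minimal. Comparing with $(u,v)$, we see that every definable map $v$ satisfies $v(x)=v(x')$ on a dense open subset of $Z$. In particular, $u$ is nonconstant on each component, so its fibers are finite. We must show that $Z$ is the diagonal. Taking $v=u^a$, with $a$ on a linear component, gives:
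\begin{quote}
$(*)$ If a component of $Z$ lies in $C_1\times C_2$, and one of $C_1,C_2$ is a line, then $C_1=C_2$.
\end{quote}

Suppose that $Z_0\subset C_1\times C_2$ is a component of $Z$ outside the diagonal. Let $C_0$ be any component of $C$, with $C_0\ne C_1$ if $C_1$ is a line. To $(a,x,x')\in C_0\times Z_0$ attach the line $L$ through $a,x$ and the line $L'$ through $a,x'$. Both maps to the plane of lines are dominant. Near a general point they therefore define a biholomorphism $\theta:L\mapsto L'$, and $u^a(x)=u^a(x')$ there.

Let $y_1(L),\dots,y_d(L)$ be the points of $L\cap C$. Any two of them vary independently, so their images under $u$ are distinct for general $L$. Hence the points of $L'\cap C$ have a unique numbering with $u(y_i'(L'))=u(y_i(L))$. Under this numbering $a$ corresponds to $a$, and $x$ to $x'$. Since $u$ has finite fibers, $\theta$ maps the level sets of $y_i$ into those of $y_i'$. These level sets are pieces of pencils, that is, of lines in the plane of lines.

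By Lemma~\ref{lem:Kasner}, $\theta$ is induced by some $g\in\PGL_3(\Cbb)$, with $gy_i=y_i'$. Thus $g$ preserves $C$, and the graph of $g|_C$ lies in $Z$. Moreover, $g$ fixes $C_0$ pointwise, while $gx=x'\ne x$. It follows that $C_0$ is a line. As this holds for every permitted choice of $C_0$, all components of $C$ are lines. By $(*)$, $g$ preserves each of them.

A nontrivial projectivity which fixes a line pointwise has a center, through which all its other invariant lines pass. So the components other than $C_0$ are concurrent. Using two choices of $C_0$, and $d\ge4$, we find that all components are concurrent. This contradicts our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collineation}]
A collineation $f:\Sigma\to\Sigma'$ is an isomorphism of the associated structures. It carries $F$ and $u$ from Proposition~\ref{prop:internal} to a field $F'$ and a map $u'$. By Fact~\ref{fact:field}(2), it induces an isomorphism $k\cong F\to F'\cong k'$. Use this isomorphism to identify $k$ with $k'$. Then $u$ and $u'$ are constructible, and $u'\circ f=u$. Hence $f$ is constructible, and it agrees at almost all points with a birational map $h$ between the two curves.

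For a general line $L$, let $\theta(L)$ be the line containing $f(L\cap\Sigma)$. The map $\theta$ is birational, and it sends the pencil through a general point $y\in C$ to the pencil through $h(y)$. By Lemma~\ref{lem:Kasner} and the Lefschetz principle, $h$ is induced by some $g\in\PGL_3(k)$. Every point of $\Sigma$ lies on two lines, each of which contains two points where $f$ and $g$ agree. Therefore $f=g$ on all of $\Sigma$.
\end{proof}

\section{The proof of the main theorems}

\subsection{Reconstruction}
A semilinear isomorphism acts on $\Hbf(\Sigma)$ by the induced bijection of hyperplanes, multiplied by a cyclotomic scalar. For the families in our positive assertions, this bijection determines the isomorphism. So the canonical maps are injective.

For surjectivity, start with an isomorphism of the groups $\Pibf^a$, or an automorphism of the functor $\Pi^a$, which lifts to $\Pi^c$. By Lemma~\ref{lem:adm}, it induces an admissible isomorphism $\gamma_R$ for each finite nonzero quotient $R$ of $\Lambda$. For $\Hscr$, the relevant family is the complete one, the hyperplane at infinity belonging to every arrangement. The family of Theorem~\ref{thm:A} is rich by the hypothesis on multiplicities, and it is partitioned into Galois orbits. So Theorem~\ref{thm:local} applies in every case, and $\gamma_R=c_R\cdot f_*$. By uniqueness, the collineation $f$ does not depend on $R$, and the $c_R$ come from a unit of $\Lambda$. Since the $\gamma_R$ determine the original isomorphism, it remains to identify $f$.

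In Theorem~\ref{thm:A}, $f$ preserves each finite Galois-stable set with at least two elements. It therefore preserves each orbit, and Proposition~\ref{prop:orbits} shows that it is Galois. In Theorem~\ref{thm:B}, $f$ is semilinear by Theorem~\ref{thm:collineation}. In Theorem~\ref{thm:C}, it is semilinear by the fundamental theorem of projective geometry \cite{Ar}.

For $\Hscr$, we know in addition that $f$ preserves $A\cup\{\infty\}$ for every nonempty finite Galois-stable set $A$ of affine hyperplanes. So $f$ fixes all $k_0$-rational hyperplanes. These include a projective frame. Hence $f$ acts on coordinates by an automorphism of $k$, and this automorphism fixes $k_0$.

\subsection{Sharpness}
Let $\Sigma$ be the smooth locus of $C$. If $d\le2$, the only long blocks are the infinite ones. So every permutation which preserves the components is a collineation. For $k_0=\Qbb$, let $f$ be the transposition of two conjugate points on the same component. It preserves all orbits, so Lemma~\ref{lem:lift} gives an element of $\PAut^c(\Pi^a_{\Lscr_\Sigma})$. This element is not Galois, because $f\ne1$ fixes almost all points. This completes the proof of Theorem~\ref{thm:A}.

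For Theorem~\ref{thm:B}, we construct a collineation $f$ of order three which fixes infinitely many points on each component.
\begin{enumerate}
\item If $d\le2$, take a $3$-cycle within one component.
\item If $\Sigma$ is conical and $d\ge3$, then $\Sigma=\{\lambda_1,\dots,\lambda_d\}\times k$ in suitable affine coordinates. The field $k$ has infinite dimension over $\Qbb(\lambda_1,\dots,\lambda_d)$. Let $f$ act on the second coordinate by the linear map which permutes three vectors of a basis cyclically and fixes the others.
\item If $d=3$, use the classical group law on a reduced cubic. It identifies each component of $\Sigma$ with $J(k)$, for one connected algebraic group $J$ of dimension one. The finite long blocks are the triples of distinct points which have sum zero and have $\deg C_i$ members on each component $C_i$. The group $J(k)$ is divisible of infinite rank, see \cite{FJ} for elliptic curves. So it has a direct summand $\Qbb^3$. Let $f$ permute its three coordinates cyclically and fix a complement.
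\end{enumerate}
By Lemma~\ref{lem:lift}, $f$ defines an element of $\PAut^c(\Pibf^a_\Sigma)$. Suppose that a semilinear map $g$ induces $f$. Then $g^3$ fixes $\Sigma$ pointwise, so $g^3$ is linear. By the Artin--Schreier theorem, $k$ has no automorphism of order three, so $g$ itself is linear. It fixes infinitely many points of each component, and hence all of $C$. This contradicts $f\ne1$, and completes the proof of Theorem~\ref{thm:B}.

\end{document}
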